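\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA_0}}}
\newcommand{\ACA}{\ensuremath{\mathbf{ACA_0}}}
\newcommand{\WKL}{\ensuremath{\mathbf{WKL_0}}}
\newcommand{\WWKL}{\ensuremath{\mathbf{WWKL}}}
\newcommand{\RWKL}{\ensuremath{\mathbf{RWKL}}}
\newcommand{\DNR}{\ensuremath{\mathbf{DNR}}}
\newcommand{\COH}{\ensuremath{\mathbf{COH}}}
\newcommand{\SEM}{\ensuremath{\mathbf{SEM}}}
\newcommand{\SRT}{\ensuremath{\mathbf{SRT}^2_2}}
\newcommand{\RT}{\ensuremath{\mathbf{RT}^2_2}}
\newcommand{\OVW}{\ensuremath{\mathbf{OVW}}}
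\newcommand{\SUB}{\ensuremath{\mathbf{RT}^{\mathrm{Subt}}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\upto}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Variable words, differences, and RWKL]{The Carlson--Simpson Lemma and Ramsey's Theorem for Differences Do Not Imply \RWKL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Carlson--Simpson lemma, in its ordered variable word form, does not imply Ramsey-type weak K\"onig's lemma (\RWKL). It therefore implies neither \WKL{} nor the stable forms of Ramsey's Theorem for pairs and of the Erd\H{o}s--Moser principle. We prove the same for Ramsey's Theorem restricted to colorings which depend only on the difference of the two elements. This settles a question of Murakami, Yamazaki, and Yokoyama.

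Both proofs use iterated forcing against a symmetric tree, following Flood and Towsner. Our conditions carry a random set which need not be effective in any sense, and only a compact class containing it is used in computations.
\end{abstract}

\maketitle

\section{Introduction}

Many infinite Ramsey-type theorems are proved with the help of compactness, even though they do not imply \WKL. Flood \cite{Flood} isolated the fragment of compactness which these proofs tend to use. His principle \RWKL{} asks, of an infinite binary tree, only for an infinite set on which some path is constant. It follows from \WKL{} and from \SRT{} \cite{Flood}, and also from the stable Erd\H{o}s--Moser principle \SEM{} \cite{BPS,FT}. It does not follow from \DNR{} \cite{BPS,FT} or from \WWKL{} \cite{BPS}. Separating a theorem from \RWKL{} thus separates it from \WKL, \SRT, and \SEM{} at once. We do this for two theorems.

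The first is the lemma on which Carlson and Simpson based the dual Ramsey theorem \cite{CS}, known as the \emph{ordered variable word theorem} (\OVW). Miller and Solomon \cite{MS} showed that it is not provable in \WKL{} and raised the problem of its strength. Liu, Monin, and Patey \cite{LMP} gave a computable instance whose solutions all compute functions diagonally non-recursive relative to $\emptyset'$, and the theorem was proved in \ACA{} in \cite{ALMP}. In Section \ref{sec:ovw} we show that \OVW{} does not imply \RWKL, and that neither does its density version. (Liu and Patey \cite{LP} have recently made a detailed study of \OVW; see also \cite{Patey26}. We use nothing from those papers, and we claim no priority for the coarser consequences of our theorem for \OVW, such as its failure to imply \ACA. To our knowledge the separation from \RWKL{} is new.)

The second, \SUB, says that every finite coloring of $\N$ is constant on the positive differences of some infinite set. Murakami, Yamazaki, and Yokoyama \cite{MYY} arrived at it as a version of the Ramseyan factorization theorem from automata theory. It follows immediately from Ramsey's Theorem for pairs, and they left open whether $\SUB_k$, its restriction to $k$ colors, is provable in \RCA, implies $\mathbf{RT}^2_k$, or lies in between. Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and Westrick \cite{CDHJSW} ruled out the first possibility. In Section \ref{sec:subt} we rule out the second, by showing that \SUB{} does not even imply \RWKL.

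Our method is the iterated forcing of Lerman, Solomon, and Towsner \cite{LST}, in the form Flood and Towsner \cite{FT} used to separate \DNR{} from \RWKL. We take from \cite{FT} the tree which stays symmetric over a point until a requirement spends that symmetry, and the two-phase notion of an essential requirement. We phrase the inductive hypothesis as a property of oracles, as in \cite{BPS,Patey17}. Searching through a compact class of guesses is a standard device \cite{DJ}, and the idea of intersecting several guesses comes from Liu \cite{Liu}. Density has been used in a different forcing argument by Harrison-Trainor, Liu, and Lutz \cite{HLL}, and Section \ref{sec:subt} is influenced by the ergodic approach to infinite sumsets in \cite{KMRR}.

What we add is a way to guess which finite configurations extend to solutions. A guess is a random set, and it accepts a configuration if it contains it with positive probability. Two guesses can be imposed together by sampling them independently. We therefore never have to compute a guess, which is how we avoid solving instances of \RWKL{} along the way.

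\section{Principles and Definitions}

We work over \RCA, as in \cite{Simpson}, and all our separations are by $\omega$-models. We write $\sigma\sqsubseteq\tau$ when $\sigma$ is an initial segment of $\tau$, and we identify sets with their characteristic functions when convenient.

\begin{definition}
A \emph{solution} to an infinite tree $T\subseteq2^{<\omega}$ is an infinite set $H$ such that $T$ contains arbitrarily long strings which are constant on the part of $H$ in their domain. \RWKL{} states that every infinite such tree has a solution.
\end{definition}

\begin{definition}
Let $A$ be a finite alphabet and $x$ a symbol outside $A$. A \emph{left variable word} is a word $w$ over $A\cup\{x\}$ beginning with $x$. For $a\in A$, the word $w[a]$ is the result of replacing each $x$ by $a$. A \emph{Carlson--Simpson sequence in} $S\subseteq A^{<\omega}$ consists of a word $w_0\in A^{<\omega}$ and left variable words $w_1,w_2,\ldots$ such that
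\[w_0w_1[a_1]\cdots w_n[a_n]\in S\]
for all $n\geq0$ and all $a_1,\ldots,a_n\in A$.

\OVW{} states that for every finite alphabet $A$ and every finite coloring of $A^{<\omega}$, there is a Carlson--Simpson sequence in some color class.
\end{definition}

The case of a one letter alphabet is trivial in $\omega$-models, so we assume $|A|\geq2$. Call $S$ \emph{dense} if $\limsup_n|S\cap A^n|/|A|^n>0$. Every finite coloring has a dense color class. We will use the following theorem of Dodos, Kanellopoulos, and Tyros, in the metatheory only.

\begin{theorem}[\cite{DKT}]\label{thm:dkt}
There is a Carlson--Simpson sequence in every dense set.
\end{theorem}

\begin{definition}
$\SUB_k$ states that for every $c:\N\rightarrow k$ there is an infinite set $H$ such that $c(y-x)$ is the same for all $x<y$ in $H$. We write \SUB{} for $\forall k\,\SUB_k$.
\end{definition}

\section{Forcing Without Solving \RWKL}\label{sec:general}

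\subsection{The one step case}

We begin with an informal account. Suppose we are building a solution $G$ to some problem, together with a tree $T$, and we want the set enumerated by $G$ with a given index not to be a solution to $T$. We wait for an element $a$ to be enumerated, choose $z\geq a$, and keep $T$ symmetric over $z$: reversing all the values of a path above $z$ gives another path. If an element $c>z$ is enumerated later, then one of these two paths gives $a$ and $c$ different values, and $T$ can keep that one.

The difficulty is that we cannot recognize which finite strings are initial segments of solutions. We therefore consider a compact class of guesses at this information, one of which is correct. If one of the two choices for $T$ defeats some string accepted by each guess, we will discover this, and the correct guess supplies a legitimate extension. Otherwise each of the two choices fails for some guess. No string accepted by both of these guesses enumerates such an $a$ and $c$. So we win in this case too, provided we can continue the construction inside two guesses at once.

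\subsection{Requirements}

It is convenient to describe a path by its consecutive differences, so that reflection above $z$ changes a single bit. For $b\in2^\omega$, let $b^z$ be the result of changing the value of $b$ at $z$.

Fix a partial computable $\psi:\N\rightarrow\{0,1\}$, with finite approximations $\psi_s$. We will choose $\psi$ in Subsection \ref{sec:priority}. Let $T$ consist of the $\sigma\in2^{<\omega}$ such that
\[\sigma(z)+\sigma(z+1)\equiv\psi_{|\sigma|}(z)\pmod 2\]
whenever $z+1<|\sigma|$ and $z\in\dom(\psi_{|\sigma|})$. This is an infinite computable tree.

\begin{definition}
A \emph{requirement} over $X$ is a pair $(\zeta,W)$, where $\zeta$ is a partial $X$-computable function and $W$ is an $X$-c.e.\ set of finite partial functions from $\N$ to $\{0,1\}$.

It is \emph{essential} if $\zeta$ is total and, for every $x$, every $z\geq\zeta(x)$, and every $b\in2^\omega$, some $\rho\in W$ is contained in $b\upto[x,\infty)$ or in $b^z\upto[x,\infty)$. It is \emph{met} if some $\rho\in W$ is contained in $\psi$.

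We say $X$ is \emph{safe} if every essential requirement over $X$ is met.
\end{definition}

Any set computable from a safe set is safe.

\begin{lemma}\label{lem:nosolution}
A safe set computes no solution to $T$.
\end{lemma}
\begin{proof}
Let $H$ be infinite and computable from a safe set. Let $\zeta(x)$ be the least element of $H$ which is at least $x$. Let $W$ consist of the functions with an odd number of ones whose domain is $[a,c)$ for some $a<c$ in $H$.

Given $x$, $z\geq\zeta(x)$, and $b$, take $a=\zeta(x)$ and any $c>z$ in $H$. One of $b$ and $b^z$ has an odd number of ones on $[a,c)$. So $(\zeta,W)$ is essential, and hence met. This gives $a<c$ in $H$ such that $\sigma(a)\neq\sigma(c)$ for all sufficiently long $\sigma\in T$.
\end{proof}

\subsection{Blocking Conditions}

We consider notions of forcing in which each condition $p$ has a finite string $\sigma_p$ as its \emph{stem}. We assume that $q\preceq p$ implies $\sigma_p\sqsubseteq\sigma_q$, and that every condition has an extension with a longer stem. A sufficiently generic descending sequence of conditions then determines an infinite string $G$, the union of the stems. We place no effectiveness restriction on the conditions.

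\begin{definition}
A \emph{class of guesses} over $X$ is a $\Pi^0_1(X)$ subset $\B$ of the effectively compact space $[0,1]^\omega$, together with a relation ``$B$ accepts $\tau$'' between members of $\B$ and strings which is $\Sigma^0_1(X)$ in $B$ and $\tau$. A condition $p$ \emph{follows} $B$ if $B$ accepts $\sigma_q$ for every $q\preceq p$.
\end{definition}

If $U$ is an $X$-c.e.\ set of strings, then ``every $B\in\B$ accepts a member of $U$'' is $\Sigma^0_1(X)$, uniformly in an index for $U$. When it holds, it already holds for a finite subset of $U$. Both facts are immediate from compactness.

\begin{definition}\label{def:blocking}
A condition $p$ is \emph{blocking} over $X$ if there are classes of guesses $\B$ and $\B^+$ over $X$ such that:
\begin{enumerate}
\item some $B\in\B$ accepts only stems of extensions of $p$;
\item every $B\in\B^+$ is followed by some extension of $p$;
\item for all $B,B'\in\B$ there is a $B^+\in\B^+$ such that every string accepted by $B^+$ is the stem of an extension of $p$ which follows both $B$ and $B'$.
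\end{enumerate}
A notion of forcing is \emph{blocking} over $X$ if such conditions are dense.
\end{definition}

The two classes correspond to the two phases of a requirement: $\B^+$ is used for $\zeta$, and $\B$ is used for $W$.

\begin{theorem}\label{thm:iterate}
Suppose $X$ is safe and $G$ is sufficiently generic for a notion of forcing which is blocking over $X$. Then $X\oplus G$ is safe.
\end{theorem}
\begin{proof}
Fix indices for a requirement $(\zeta^G,W^G)$ over $X\oplus G$. Write $\zeta^\tau$ and $W^\tau$ for the parts obtained using only $X$ and the initial segment $\tau$. There are countably many pairs of indices, so it suffices to show that every blocking condition $p$ has an extension which forces the requirement to be met or forces it not to be essential.

Let $\B$ and $\B^+$ witness that $p$ is blocking. We define a requirement $(\zeta^*,W^*)$ over $X$.
\begin{itemize}
\item $\zeta^*(x)$ is the first $N$ found such that every $B\in\B^+$ accepts some $\tau$ with $\zeta^\tau(x){\downarrow}\leq N$.
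\item $\rho\in W^*$ if every $B\in\B$ accepts some $\tau$ such that $W^\tau$ contains a restriction of $\rho$.
\end{itemize}

Suppose first that $(\zeta^*,W^*)$ is essential. Since $X$ is safe, some $\rho\in W^*$ is contained in $\psi$. The guess given by (1) accepts a string $\tau$ such that $W^\tau$ contains a restriction of $\rho$. This $\tau$ is the stem of an extension of $p$, which forces $(\zeta^G,W^G)$ to be met.

Suppose next that $\zeta^*(x)$ diverges for some $x$. By compactness, some $B\in\B^+$ accepts no $\tau$ with $\zeta^\tau(x){\downarrow}$. By (2), an extension of $p$ follows $B$, and it forces $\zeta^G(x)$ to diverge.

In the remaining case there are $x$, $z\geq\zeta^*(x)$, and $b$ such that $W^*$ contains neither $b\upto[x,N)$ nor $b^z\upto[x,N)$ for any $N$. By compactness there is a $B\in\B$ which accepts no $\tau$ such that $W^\tau$ has a member contained in $b\upto[x,\infty)$. There is likewise a $B'\in\B$ for $b^z$. Take $B^+$ as in (3). By the definition of $\zeta^*(x)$, it accepts some $\tau$ with $\zeta^\tau(x){\downarrow}\leq z$. Let $q\preceq p$ have stem $\tau$ and follow both $B$ and $B'$. Then $q$ forces that $x$, $z$, and $b$ witness that $(\zeta^G,W^G)$ is not essential.
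\end{proof}

\begin{example}\label{ex:coh}
Mathias forcing with infinite $X$-computable reservoirs is blocking over $X$. For a condition $(F,R)$, let both classes consist of a single guess, which accepts the increasing enumeration of $F\cup E$ for each finite $E\subseteq R$. A sufficiently generic set is cohesive for all $X$-computable sets, so this forcing solves every $X$-computable instance of \COH.
\end{example}

\begin{example}\label{ex:wwkl}
Fix an instance of \WWKL. We force with pairs $(\sigma,C)$, where $C$ is a measurable set of paths through the instance which has positive measure in the cylinder $[\sigma]$. Extensions lengthen $\sigma$ and shrink $C$. By the Lebesgue density theorem, the conditions in which $C$ has relative measure at least $9/10$ in $[\sigma]$ are dense.

Such a condition is blocking. A guess is a measure on $[\sigma]$ bounded by Lebesgue measure, and it accepts $\tau\sqsupseteq\sigma$ if it gives $[\tau]$ positive mass. The classes $\B$ and $\B^+$ consist of the guesses of relative mass at least $9/10$ and $1/2$ respectively. For (1), restrict Lebesgue measure to $C\cap[\sigma]$. To follow a guess, intersect $C$ with the set on which its density is positive. For (3), restrict Lebesgue measure to the set obtained by doing this for both $B$ and $B'$, which has relative measure at least $7/10$.
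\end{example}

\subsection{Priority Construction for \texorpdfstring{$T$}{T}}\label{sec:priority}

The next lemma is the construction of \cite{FT}, written in terms of differences.

\begin{lemma}\label{lem:ground}
There is a partial computable $\psi$ for which $\emptyset$ is safe.
\end{lemma}
\begin{proof}
List the requirements over $\emptyset$ as $(\zeta_e,W_e)$. Each is in one of four states, and begins in the first. At stage $s$ the least $e\leq s$ which can act does so, and all later requirements are returned to the first state.

In the first state, $e$ chooses a number $x_e$ larger than all numbers mentioned so far and enters the second state. In the second state, $e$ can act once $\zeta_e(x_e)$ has converged. It chooses $z_e\geq\zeta_e(x_e)$ larger than all numbers mentioned so far and enters the third state. In the third state, $e$ can act once some $\rho$ has appeared in $W_e$ which is compatible with $\psi_s$ and has $\dom(\rho)\subseteq[x_e,\infty)$. It adds $\rho$ to $\psi$ and enters the fourth state, in which it does nothing.

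By induction each requirement acts finitely often and reaches a final state. Suppose $(\zeta_e,W_e)$ is essential. Its final state is not one of the first two, so suppose it is the third. After the last choice of $z_e$, only later requirements add to $\psi$, and they work above $z_e$. Thus $z_e\notin\dom(\psi)$. If $b$ is a total extension of $\psi$, then so is $b^{z_e}$. Since the requirement is essential, some $\rho\in W_e$ with domain in $[x_e,\infty)$ is compatible with $\psi$. Then $e$ acts again, a contradiction. So its final state is the fourth, and it is met.
\end{proof}

We fix this $\psi$, and the corresponding $T$, for the rest of the paper.

\section{\texorpdfstring{\OVW{} does not imply \RWKL}{OVW does not imply RWKL}}\label{sec:ovw}

Fix an alphabet $A$, a set $X$, and a dense $X$-computable set $S\subseteq A^{<\omega}$. Integrals in this section are over $A^\omega$ with the uniform product measure. For $F\subseteq A^n$ and a word $u$, we write $Fu=\{wu\mid w\in F\}$.

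\subsection{Families of Sections}

A finite set $F\subseteq A^n$ is useful to us when many long words $u$ satisfy $Fu\subseteq S$. In other words, $F$ should be contained in the section $\{w\in A^n\mid wu\in S\}$ with positive probability. The next definition records the properties of this random set that we need.

\begin{definition}
A \emph{family of sections} $p$ assigns to each $n$ a probability distribution on the subsets of $A^n$, subject to the following condition. For nonempty $F\subseteq A^n$, write $p(F)$ for the probability that the random subset of $A^n$ contains $F$. We require that
\[p(F)=\frac1{|A|}\sum_{a\in A}p(Fa).\]
We write $q\leq p$ if $q(F)\leq p(F)$ for all $F$.
\end{definition}

Listing the probabilities identifies the families of sections with a $\Pi^0_1$ subset of $[0,1]^\omega$. By inclusion and exclusion, the numbers $p(F)$ determine the distributions.

The function $u\mapsto p(Fu)$ is a bounded martingale. So $p_F(\alpha)=\lim_n p(F(\alpha\upto n))$ exists almost everywhere and in $L^2$, and $p(Fu)$ is the average of $p_F$ over the cylinder $[u]$. Note that $p_F(u\alpha)=p_{Fu}(\alpha)$.

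\begin{lemma}\label{lem:meet}
If $p$ and $q$ are families of sections, there is a family of sections $p\wedge q$ with $(p\wedge q)_F=p_Fq_F$ for all $F$. In particular $p\wedge q\leq p$ and $p\wedge q\leq q$.
\end{lemma}
\begin{proof}
Fix $n$ and $l$. Independently, sample $P,Q\subseteq A^{n+l}$ according to $p$ and $q$, and choose $u\in A^l$ uniformly. The random set $\{w\in A^n\mid wu\in P\cap Q\}$ contains $F$ with probability
\[|A|^{-l}\sum_{u\in A^l}p(Fu)q(Fu).\]
This tends to $\int p_Fq_F$ as $l\rightarrow\infty$. So the distributions of these random sets converge, and we take their limit as the $n$-th distribution of $p\wedge q$. Then $(p\wedge q)(Fu)=\int p_{Fu}q_{Fu}$ is the average of $p_Fq_F$ over $[u]$. This gives both the averaging condition and the formula for $(p\wedge q)_F$.
\end{proof}

Since $S$ is dense, we can choose $n_0<n_1<\cdots$ along which the density of $S$ in $A^{n_l}$ has a positive limit. After passing to a subsequence, we may assume that
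\[p^S(F)=\lim_l\frac{|\{u\in A^{n_l-n}\mid Fu\subseteq S\}|}{|A|^{n_l-n}}\]
exists for every $n$ and every nonempty $F\subseteq A^n$. This defines a family of sections, which is positive on the set containing only the empty word.

\subsection{Forcing Solutions of \texorpdfstring{\OVW}{OVW}}

\begin{definition}
A \emph{template} is a string $\tau$ over $A\cup\{x,*\}$ in which no $x$ occurs before the first $*$. A \emph{block} of $\tau$ begins at a $*$ and continues up to the next $*$ or the end of $\tau$. An \emph{instance} of $\tau$ is obtained by choosing a letter for each block and substituting it for the $*$ and each $x$ in that block. We write $I(\tau)\subseteq A^{|\tau|}$ for the set of instances.

We say $\tau$ is \emph{good} if $I(\tau\upto n)\subseteq S$ whenever $\tau(n)=*$.
\end{definition}

Goodness is $X$-computable. An infinite string which has infinitely many $*$'s, and whose initial segments are all good templates, is a code for a Carlson--Simpson sequence in $S$.

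We force with pairs $(\tau,p)$, where the stem $\tau$ is a good template and $p\leq p^S$ is a family of sections with $p(I(\tau))>0$. We say $(\tau',p')\preceq(\tau,p)$ if $\tau\sqsubseteq\tau'$ and $p'\leq p$. The empty template together with $p^S$ is a condition.

\begin{lemma}\label{lem:grow}
Every condition $(\tau,p)$ has an extension whose stem has one more $*$.
\end{lemma}
\begin{proof}
Let $F=I(\tau)$ and $k_l=n_l-|\tau|$. Let $g_l(\alpha)$ be $1$ if $F(\alpha\upto k_l)\subseteq S$, and $0$ otherwise. By the definition of $p^S$, the integral of $g_l$ over any cylinder converges to that of $p^S_F$. So $g_l$ converges weakly to $p^S_F$ in $L^2$. Since $p^S_F\geq p_F$, it follows that
\begin{equation}\label{eq:weak}
\lim_l\int g_l(\alpha)\,p(F(\alpha\upto k_l))\,d\alpha=\int p^S_F\,p_F\geq\int p_F^2>0.
\end{equation}

For each $n$, sample $P_n\subseteq A^n$ according to $p$, independently. Consider the random set
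\[D=\{u\in A^{<\omega}\mid Fu\subseteq S\cap P_{|\tau|+|u|}\}.\]
The integral on the left of \eqref{eq:weak} is the expected density of $D$ in $A^{k_l}$. By Fatou's lemma, $D$ is dense with positive probability. Whenever it is dense, Theorem \ref{thm:dkt} gives a word $u$ and a left variable word $v$ such that $D$ contains $u$ and every $uv[a]$. There are countably many pairs $(u,v)$, so some fixed pair has this property with positive probability.

Let $\tau'=\tau uv'$, where $v'$ is $v$ with its first symbol replaced by $*$. Then $\tau'$ is good because $I(\tau u)=Fu\subseteq S$. Also $I(\tau')=\bigcup_{a\in A}Fuv[a]$, so $p(I(\tau'))>0$. Thus $(\tau',p)$ is the required extension.
\end{proof}

\begin{lemma}\label{lem:ovwblock}
This notion of forcing is blocking over $X$.
\end{lemma}
\begin{proof}
Let $(\tau,p)$ be a condition. Choose a rational $\delta\in(0,1]$ such that $p_{I(\tau)}\geq\delta$ on a set of positive measure, and let $\eta=\delta^3/16$. By the Lebesgue density theorem there is a word $u$ such that $p_{I(\tau)u}\geq\delta$ outside a set of measure at most $\eta$. Then $(\tau u,p)$ is a condition. Replacing $\tau$ by $\tau u$ and writing $F=I(\tau)$, we may assume that
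\begin{equation}\label{eq:lebesgue}
p_F\geq\delta\text{ outside a set of measure at most }\eta.
\end{equation}
We show that such a condition is blocking.

Our guesses are families of sections. A family $q$ accepts $\tau'$ if $\tau'$ is a good template extending $\tau$ and $q(I(\tau'))>0$. This relation is $\Sigma^0_1(X)$, and any extension $(\tau',p')$ of $(\tau,p)$ with $p'\leq q$ follows $q$. Let $\B$ consist of the $q$ such that, for every $n$,
\[|A|^{-n}\sum_{u\in A^n}\min\{q(Fu),\delta\}\geq\delta(1-\eta).\]
Let $\B^+$ consist of the $q$ with $q(F)\geq\delta^3/8$. Both are $\Pi^0_1$ classes. We check the three clauses of Definition \ref{def:blocking}.

By \eqref{eq:lebesgue} and Jensen's inequality, $p\in\B$. If $p$ accepts $\tau'$, then $(\tau',p)$ is an extension of $(\tau,p)$. This proves (1).

If $q\in\B^+$, then $q_F>0$ on a set of measure at least $\delta^3/8>\eta$. By \eqref{eq:lebesgue}, $(p\wedge q)(F)=\int p_Fq_F>0$. So $(\tau,p\wedge q)$ is an extension which follows $q$. This proves (2).

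If $q\in\B$, then letting $n\rightarrow\infty$ gives $\int\min\{q_F,\delta\}\geq\delta(1-\eta)$. Hence $q_F\geq\delta/2$ outside a set of measure at most $2\eta$. Given $q,q'\in\B$, put $r=p\wedge q\wedge q'$. Then
\[r(F)=\int p_F\,q_F\,q'_F\geq(1-5\eta)\frac{\delta^3}4\geq\frac{\delta^3}8,\]
so $r\in\B^+$. If $r$ accepts $\tau'$, then $(\tau',r)$ is an extension of $(\tau,p)$ which follows both $q$ and $q'$. This proves (3).
\end{proof}

Combining these two lemmas with Theorem \ref{thm:iterate} gives the following.

\begin{theorem}\label{thm:ovw}
If $X$ is safe and $S\subseteq A^{<\omega}$ is dense and $X$-computable, then there is a Carlson--Simpson sequence $G$ in $S$ such that $X\oplus G$ is safe.
\end{theorem}

\section{\texorpdfstring{\SUB{} does not imply \RWKL}{RT-Subt does not imply RWKL}}\label{sec:subt}

Fix a set $X$ and an $X$-computable coloring $c:\N\rightarrow k$.

\subsection{Choosing a Color}

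The translation invariant means $m$ on $\ell^\infty(\Z)$ with $m(\N)=1$ form a nonempty compact face of the set of all invariant means. Fix an extreme point $m$ of this face. It corresponds to an ergodic measure on $\beta\Z$. So if $h,h'\geq0$ have positive mean, the product of $h$ with some translate of $h'$ has positive mean. We write $m_y$ when the mean is taken in the variable $y$, and evaluate iterated means from the inside out. They are concentrated on increasing tuples, since finite sets have mean $0$.

We describe a random subset $P$ of $\Z$ by the function $p(E)=\Pr(E\subseteq P)$ on nonempty finite sets. Its \emph{density} is $m_y\,p(\{y\})$. The pointwise product $pq$ describes the intersection of independent samples of $p$ and $q$.

For a set $D$ of positive integers, let $\Delta_D(t,s,y)$ be $1$ if $s-t$, $y-t$, and $y-s$ all belong to $D$, and $0$ otherwise.

\begin{lemma}\label{lem:color}
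There is an $i<k$ such that $D=\{d>0\mid c(d)=i\}$ has the following property. For every random set $p$ of positive density,
\[m_tm_sm_y\big[p(\{t,s,y\})\,\Delta_D(t,s,y)\big]>0.\]
\end{lemma}
\begin{proof}
Suppose each color $i$ has a counterexample $p_i$. A translate of a counterexample is again a counterexample. By ergodicity we may therefore assume that $p=\prod_{i<k}p_i$ has positive density. Let $P$ be a sample of $p$.

The functional $\xi\mapsto m_y\,\mathbb{E}[\xi\cdot1_{y\in P}]$ on $L^1$ of the sample space is represented by a random variable $g$ with $0\leq g\leq1$. Here $\mathbb{E}[g]$ is the density of $p$. Removing one mean at a time gives, for every $N$,
\[m_{y_1}\cdots m_{y_N}\,p(\{y_1,\ldots,y_N\})=\mathbb{E}[g^N]>0.\]
Take $N$ so large that every $k$-coloring of the pairs from an $N$-element set has a monochromatic triangle. Then there are a color $i$ and three indices such that this mean remains positive when restricted to the tuples in which the corresponding three points have all their differences colored $i$. Discarding the other points and using $p\leq p_i$ shows that $p_i$ is not a counterexample.
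\end{proof}

We fix such a $D$. Taking $P=\Z$ shows that $m(D)>0$.

\subsection{Anchors}

A random set is \emph{stationary} if its distribution is invariant under translation. Stationary random sets will be our guesses. A guess is certified by the probability it gives to a single finite set, and recurrence then provides many more sets of positive probability. We need these to meet a prescribed set of positive mean.

\begin{definition}
A \emph{$\delta$-correlation} is a function $\gamma(d)=q(E\cup(E+d))$ on $\Z$, where $q$ is stationary and $q(E)\geq\delta$. Given $h:\Z\rightarrow[0,1]$, an integer $s$ is a \emph{$(\delta,\kappa)$-anchor} for $h$ if
\[m_d\big[h(s+d)\gamma(d)\big]\geq\kappa\]
for every $\delta$-correlation $\gamma$.
\end{definition}

It matters in the next lemma that $\kappa$ does not depend on $h$.

\begin{lemma}\label{lem:anchor}
For all $\delta,\epsilon\in(0,1]$ there is a $\kappa>0$ with the following property. If $h:\Z\rightarrow[0,1]$ and $U$ is the set of integers which are not $(\delta,\kappa)$-anchors for $h$, then $m(h1_U)\leq\epsilon$.
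\end{lemma}
\begin{proof}
Let $\G\supseteq\Z$ be the Bohr compactification, with Haar probability measure $da$. On continuous functions, $m$ agrees with Haar integration. Since $0\leq h\leq1$, there is a measurable $\hat h:\G\rightarrow[0,1]$ with $m(hf)=\int\hat hf$ for all continuous $f$. For $j\geq1$ the subgroup $j\G$ has index $j$, so
\begin{equation}\label{eq:dilate}
\int f(ja)\,da\leq j\int f(a)\,da\qquad\text{for }f\geq0.
\end{equation}
Fix an integer $K\geq2/\delta^2$ and put
\[R(s)=\int\prod_{j=1}^K\hat h(s+ja)\,da.\]
By \eqref{eq:dilate} and the continuity of translation in $L^1$, the function $R$ is continuous on $\G$.

We first show that every integer $s$ is a $(\delta,\delta^2R(s)/2K^2)$-anchor. A $\delta$-correlation $\gamma$ is positive definite. Splitting its spectral measure into atomic and continuous parts gives $\gamma=\gamma_1+\gamma_2$. Here $m|\gamma_2|=0$ by Wiener's lemma. The function $\gamma_1$ is a sum of characters with nonnegative coefficients of total at most $1$, so it is continuous on $\G$. The trivial character has coefficient at least $\delta^2$, by the mean ergodic theorem. Also $\gamma_1$ is even, and it is nonnegative because its negative part is continuous and has mean $0$.

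For each $a\in\G$ we have $\sum_{i,j=1}^K\gamma_1((i-j)a)\geq\delta^2K^2$, and the diagonal terms contribute at most $K$. So $\gamma_1(ja)\geq\delta^2/2$ for some $j\in[1,K]$. Therefore
\[\frac{\delta^2}2R(s)\leq\sum_{j=1}^K\int\hat h(s+ja)\gamma_1(ja)\,da\leq K^2\int\hat h(s+a)\gamma_1(a)\,da.\]
The last integral equals $m_d[h(s+d)\gamma(d)]$, which proves the claim.

It remains to show that $R$ is rarely small. By Szemer\'edi's theorem \cite{Sz}, there is an $L$ such that every subset of $[0,L)$ of density at least $\epsilon/4$ contains a progression of length $K+1$. Suppose $V\subseteq\G$ has measure at least $\epsilon/2$, and choose $s,a\in\G$ at random. With probability at least $\epsilon/4$, the set $\{j<L\mid s+ja\in V\}$ has density at least $\epsilon/4$. So it contains some fixed progression of length $K+1$ with probability at least $\epsilon/4L^2$. Translating $s$ and applying \eqref{eq:dilate} gives
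\begin{equation}\label{eq:sz}
\iint\prod_{j=0}^K1_V(s+ja)\,ds\,da\geq\frac\epsilon{4L^3}.
\end{equation}

Let $\theta=\frac13(\epsilon/2)^K\epsilon/4L^3$, and let $V=\{\hat h\geq\epsilon/2\}\cap\{R<2\theta\}$. If $V$ had measure at least $\epsilon/2$, then \eqref{eq:sz} would give $2\theta\geq\int_VR\geq3\theta$. So it has smaller measure, and $\int_{\{R<2\theta\}}\hat h\leq\epsilon$. There is a continuous function on $\G$ between the characteristic functions of $\{R<\theta\}$ and $\{R<2\theta\}$, so $m(h1_{\{R<\theta\}})\leq\epsilon$. We may thus take $\kappa=\delta^2\theta/2K^2$.
\end{proof}

\subsection{Forcing Solutions of \texorpdfstring{\SUB}{RT-Subt}}

A \emph{clique} is a nonempty finite subset of $\N$ whose positive differences all lie in $D$. For a stationary random set $p$ and a nonempty finite $E\subseteq\Z$, put
\[h^p_E(y)=1_{y-E\subseteq D}\cdot p(E\cup\{y\}),\qquad J_p(E)=m(h^p_E).\]

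The function $J_p$ again describes a stationary random set. To see this, fix $y$ and let $P$ be a sample of $p$. Then $E\mapsto h^p_E(y)$ describes the random set which is $P\cap(y-D)$ when $y\in P$, and is empty otherwise. Applying $m_y$ to the probabilities of cylinders gives a distribution described by $J_p$. It is stationary because $h^p_{E+d}(y+d)=h^p_E(y)$. Note also that $J_p\leq p$.

We force with pairs $(F,p)$, where $F$ is a clique, $p$ is stationary, and $J_p(F)>0$. The stem is the increasing enumeration of $F$. We say $(F',p')\preceq(F,p)$ if $F'$ end-extends $F$ and $p'\leq p$. Since $m(D)>0$, the pair $(\{0\},1)$ is a condition.

\begin{lemma}\label{lem:subtblock}
Every condition has an extension with a longer stem, and every condition is blocking over $X$.
\end{lemma}
\begin{proof}
Let $(F,p)$ be a condition, and write $h_E$ for $h^p_E$. Let $Y=\{y\mid y-F\subseteq D\}$, and let $P$ be a sample of $p$. Consider the random set which is $P\cap Y$ when $F\subseteq P$, and is empty otherwise. Its density is $J_p(F)>0$. By Lemma \ref{lem:color}, the function
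\[\Theta(t,s,y)=1_{\{t,s,y\}\subseteq Y}\cdot\Delta_D(t,s,y)\cdot p(F\cup\{t,s,y\})\]
has iterated mean $\beta=m_tm_sm_y\Theta>0$. It is bounded by each of $h_F(t)$, $h_{F\cup\{t\}}(s)$, and $h_{F\cup\{t,s\}}(y)$.

Let $\mathcal{T}=\{t\mid m_sm_y\Theta\geq\beta/2\}$. For $t\in\mathcal{T}$, let $\mathcal{S}_t=\{s\mid m_y\Theta\geq\beta/4\}$. Since $\Theta\leq1$, we have $m(\mathcal{T})\geq\beta/2$ and $m(\mathcal{S}_t)\geq\beta/4$. The three bounds on $\Theta$ now give
\[m(h_F1_{\mathcal{T}})\geq\frac{\beta^2}4,\qquad m(h_{F\cup\{t\}}1_{\mathcal{S}_t})\geq\frac{\beta^2}{16},\qquad J_p(F\cup\{t,s\})\geq\frac\beta4\]
for $t\in\mathcal{T}$ and $s\in\mathcal{S}_t$. Any $t\in\mathcal{T}$ lies in $Y$, so $t>\max F$ and $(F\cup\{t\},p)$ is an extension with a longer stem.

We now choose the constants and two anchors. Fix a positive rational $\delta\leq\beta/4$, and let $\epsilon=\beta^2/32$. Apply Lemma \ref{lem:anchor} to $\delta^2$ and $\epsilon$ to obtain $\kappa$, which we may take to be a rational at most $1$. Apply it again to $\kappa$ and $\epsilon$ to obtain $\kappa'$. By the displayed estimates we can choose, in this order,
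\begin{itemize}
\item a $t\in\mathcal{T}$ which is a $(\kappa,\kappa')$-anchor for $h_F$, and
\item an $s\in\mathcal{S}_t$ which is a $(\delta^2,\kappa)$-anchor for $h_{F\cup\{t\}}$.
\end{itemize}
The integers $t$ and $s$ are not added to the stem. They serve only to define the classes of guesses.

The stationary random sets form a $\Pi^0_1$ subset of $[0,1]^\omega$. Say that $q$ accepts $E$ if $E$ is a clique end-extending $F$ and $q(E)>0$. Any extension $(E,p')$ of $(F,p)$ with $p'\leq q$ follows $q$, since $J_{p'}\leq p'$. Let
\[\B=\{q\mid q(F\cup\{t,s\})\geq\delta\},\qquad\B^+=\{q\mid q(F\cup\{t\})\geq\kappa\}.\]

We have $J_p\in\B$. If $J_p$ accepts $E$, then $(E,p)$ is an extension of $(F,p)$. This proves (1).

Let $q\in\B^+$, and let $\gamma$ be the $\kappa$-correlation given by $q$ and $F\cup\{t\}$. The translate of $F\cup\{t\}$ by $y-t$ contains $y$, so $q(F\cup\{y\})\geq\gamma(y-t)$. Hence
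\[J_{pq}(F)=m_y\big[h_F(y)\,q(F\cup\{y\})\big]\geq m_d\big[h_F(t+d)\gamma(d)\big]\geq\kappa'>0.\]
So $(F,pq)$ is an extension which follows $q$. This proves (2).

Finally, let $q,q'\in\B$, and let $\gamma$ be the $\delta^2$-correlation given by $qq'$ and $F\cup\{t,s\}$. As before, $(qq')(F\cup\{t,y\})\geq\gamma(y-s)$, so
\[J_{pqq'}(F\cup\{t\})\geq m_d\big[h_{F\cup\{t\}}(s+d)\gamma(d)\big]\geq\kappa.\]
Thus $J_{pqq'}\in\B^+$. If it accepts $E$, then $(E,pqq')$ is an extension of $(F,p)$ which follows both $q$ and $q'$. This proves (3).
\end{proof}

All positive differences of a generic set lie in $D$, so Theorem \ref{thm:iterate} gives the following.

\begin{theorem}\label{thm:subt}
If $X$ is safe, then every $X$-computable instance of \SUB{} has a solution $G$ such that $X\oplus G$ is safe.
\end{theorem}

We can now assemble the model.

\begin{theorem}\label{thm:main}
There are an infinite computable tree $T$ and a Turing ideal $\mathcal{I}$ which satisfies \OVW, \SUB, \COH, and \WWKL, but contains no solution to $T$. Moreover $\mathcal{I}$ contains a Carlson--Simpson sequence in each of its dense sets of words.
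\end{theorem}
\begin{proof}
By Lemma \ref{lem:ground}, $X_0=\emptyset$ is safe. Suppose $X_n$ is safe, and consider an $X_n$-computable dense set of words or an $X_n$-computable instance of \SUB, \COH, or \WWKL. We obtain a solution $G$ with $X_{n+1}=X_n\oplus G$ safe from Theorem \ref{thm:ovw}, from Theorem \ref{thm:subt}, or from Theorem \ref{thm:iterate} with Examples \ref{ex:coh} and \ref{ex:wwkl}. Arrange the construction so that every instance computable from some $X_n$ is eventually considered.

Let $\mathcal{I}$ consist of the sets computable from some $X_n$. It satisfies \OVW{} because every finite coloring has a dense color class. It contains no solution to $T$, by Lemma \ref{lem:nosolution}.
\end{proof}

\begin{cor}\
\begin{itemize}
\item Over \RCA, the conjunction of \OVW{} and \SUB{} implies none of \RWKL, \WKL, \SEM, \SRT, and \RT.
\item For each $k\geq2$, the principle $\SUB_k$ is strictly between \RCA{} and $\mathbf{RT}^2_k$.
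\end{itemize}
\end{cor}
\begin{proof}
Each principle listed in the first part implies \RWKL{} \cite{BPS,Flood,FT}. The second part follows, since $\SUB_2$ is not provable in \RCA{} \cite{CDHJSW}.
\end{proof}

\begin{remark}
The ideal $\mathcal{I}$ also fails $\mathbf{RCOLOR}_2$, the consequence of \RWKL{} for bipartite graphs introduced in \cite{BPS}. When $\psi(z)$ converges, join $z$ to $z+1$ by a path of length $2+\psi(z)$ through new vertices. This gives a computable forest. Each of its vertices lies at a known distance from an integer, and each integer is used in this way only finitely often. So an infinite set of vertices with no odd path between any two computes such a set of integers. The proof of Lemma \ref{lem:nosolution} shows that no safe set computes one.
\end{remark}

\section{Further Questions}

The two forcing constructions above are closely parallel, but they give no reduction between the two principles.

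\begin{question}
Does either of \OVW{} and \SUB{} imply the other?
\end{question}

Clause (3) of Definition \ref{def:blocking} requires that any two guesses can be followed simultaneously. For the thin set theorem, two guesses may leave different colors available for omission, and we do not know how to meet this requirement.

\begin{question}
Does the thin set theorem for pairs, or the free set theorem for pairs, imply \RWKL?
\end{question}

\end{document}
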